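\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\la}{\langle}
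\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[The residue formula for branching coefficients]{An elementary proof of the residue formula for branching coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldoni and Vergne compute dilated Kronecker coefficients from a formula that expresses the branching coefficients of a pair of compact Lie groups, on closed cones, as sums of iterated residues.
Their proof depends on the $[Q,R]=0$ theorem of Meinrenken and Sjamaar.
We prove the formula, in full generality, from Weyl's formulas, the Poincar\'e--Birkhoff--Witt theorem and linear algebra.
The facts about partition functions and branching cones that we need are proved along the way.
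\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset G$ be compact connected Lie groups.
The irreducible representation of $G$ with highest weight $\lambda$ decomposes under $K$ as
\[ V_\lambda^G=\bigoplus_\mu m_{G,K}(\lambda,\mu)\,V_\mu^K. \]
The integers $m_{G,K}(\lambda,\mu)$ are the \emph{branching coefficients}.
When $K$ is a product of special unitary groups acting on a tensor product, and $G$ is the unitary group of that tensor product, they are Kronecker coefficients.

Baldoni and Vergne~\cite{BV} cut the space of pairs $(\lambda,\mu)$ into finitely many open cones $\tau$, called topes, and attach to each an explicit sum of iterated residues $p_\tau$.
Their main result states that, if $\tau$ meets the branching cone, then $m_{G,K}=p_\tau$ at all dominant weights in the \emph{closure} of $\tau$.
Our purpose is to give an elementary proof of this result.

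Kostant's branching formula writes $m_{G,K}$ as an alternating sum of partition functions, whose arguments are shifted by half sums of positive roots.
Far from the walls of $\tau$ the shifts are harmless.
The difficulty lies near the walls, and in particular near the origin.
In~\cite{BV} it is overcome by the $[Q,R]=0$ theorem of Meinrenken--Sjamaar~\cite{MS}, together with Heckman's description of the Duistermaat--Heckman measure~\cite{Heck}.
The residues come from the formula of Szenes--Vergne~\cite{SV1} and from properties of the Jeffrey--Kirwan residue.
We assume none of these results.

\medskip

Our approach is as follows.
Write $x=(\lambda,\mu)$ and $\rho=(\rho_{\fg},\rho_{\fk})$.
Kostant's formula gives $m_{G,K}(x)=p_{\tau_1}(x)$ term by term, for a tope $\tau_1$ that contains $x+\rho$ in its closure.
We join $\tau$ to $\tau_1$ by a segment and show that the value at $x$ survives each wall crossing.
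A wall determines a pair of Levi subgroups $K_X\subset G_X$, and there are two cases.
If the crossing point is outside the branching cone of this pair, a telescoping argument shows that the quasi-polynomial does not change at all.
If it is inside, a Hermitian form is positive on one nilpotent subalgebra and negative on another, so the two meet trivially.
This yields an inequality which says that $x$ lies in a strip where each term is unchanged.

\medskip

The most elementary route to quasi-polynomiality up to the walls that we know in the literature is due to Szenes--Vergne~\cite{SV2}, and was extended by Loizides~\cite{Loi}.
It treats general Hamiltonian manifolds, about which we prove nothing.
It uses Paradan's decomposition~\cite{Par1}, indexed by the fixed sets of all subtori, then the Berline--Vergne formula with stationary phase, and, in~\cite{Loi}, symplectic cross-sections, convexity, and connectedness of the fibers of the moment map.
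Our two cases and the number $N(w,X)$ in~\eqref{eq:N} have their counterparts in those works.
Aiming the segment at $x+\rho$ lets us work in codimension one only, and Lemmas~\ref{lem:cancel} and~\ref{lem:positive} take the place of the analysis and the geometry.
For an algebro-geometric route, see Teleman~\cite{Tel}.

Several ingredients are borrowed.
That multiplicities are governed by a neighborhood of $x+\rho$ is the point of view of Duflo--Vergne~\cite{DV}.
Agreement of neighboring quasi-polynomials on a strip is known for tori from~\cite{DM,SV1,Par2}.
Lemma~\ref{lem:positive} is an infinitesimal form of the inequalities of Berenstein--Sjamaar~\cite{BS}, close to the tangent space arguments of Belkale--Kumar~\cite{BK} and Ressayre--Richmond~\cite{RR}.
Earlier arguments from Kostant-type formulas give quasi-polynomiality for large dilations only~\cite[Section~4.5]{Mul}, or reach small dilations through the hive model for Littlewood--Richardson coefficients~\cite{Ras,Tha}.

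\subsection{An example}

Let $K=SU(2)$ be diagonal in $G=SU(2)\times SU(2)$.
Put $\CP(n)=1$ for even $n\geq0$, and $\CP(n)=0$ otherwise.
Then $m_{G,K}((a,b),c)$ equals
\[ \CP(a+b-c)-\CP(a-b-c-2)-\CP(b-a-c-2)+\CP(-a-b-c-4). \]
The tope $|a-b|<c<a+b$ gives $p_\tau=\frac12(1+(-1)^{a+b-c})$, which is correct on its closure.
The tope across the wall $c=a+b$ gives $p_\tau=0$, which is wrong on that wall.
So the hypothesis that $\tau$ meets the branching cone is needed.

\subsection{Outline of the article}

Section~\ref{sec:setup} fixes the notation and relates multiplicities to the branching cone.
Section~\ref{sec:partition} treats partition functions.
The results of these two sections are known, and we include short proofs.
Section~\ref{sec:branch} states and proves the branching formula, Theorem~\ref{thm:main}.
Section~\ref{sec:examples} illustrates the two kinds of walls.

\section{Multiplicities and the branching cone: the setup}\label{sec:setup}

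Let $K\subset G$ be compact connected Lie groups; everything below also applies to a homomorphism $K\to G$ with finite kernel.
Choose maximal tori $T_K\subset T_G$, with Lie algebras $\ft_{\fk}\subset\ft_{\fg}$ and weight lattices $\Lambda_K\subset i\ft_{\fk}^*$, $\Lambda_G\subset i\ft_{\fg}^*$.
We write $\Delta_{\fk},\Delta_{\fg}$ for the root systems, $\CW_{\fk},\CW_{\fg}$ for the Weyl groups, and $\epsilon$ for the sign character.
An invariant inner product $(\cdot,\cdot)$ identifies $i\fg$ with $i\fg^*$.
Let $\pr\colon i\fg^*\to i\fk^*$ be the projection, and put $\overline\xi=\pr(\xi)$ for $\xi\in i\ft_{\fg}^*$.
Let $Z\mapsto Z^*$ be the antilinear involution of $\fg_{\C}$ that fixes $i\fg$ pointwise.

As in~\cite[Section~4.2.1]{BV}, positivity is defined by an element $Y\in i\ft_{\fk}$ on which no non-zero restricted root vanishes: we take positive systems $\Delta_{\fg}^+,\Delta_{\fk}^+$ containing all roots that are positive on $Y$.
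They determine $\rho_{\fg},\rho_{\fk}$, nilpotent subalgebras $\fn_{\fg}^\pm,\fn_{\fk}^\pm$, and unit highest weight vectors $v_\lambda\in V_\lambda^G$.
Consider the lists, with multiplicities,
\[ \Psi=[\,\overline\alpha:\alpha\in\Delta_{\fg}^+,\ \overline\alpha\neq0\,],\qquad \Phi=\Psi\setminus\Delta_{\fk}^+. \]
We keep the standing assumption of~\cite[Section~4.1]{BV} that $\fk$ contains no non-zero ideal of $\fg$.
It is used only to ensure that \emph{$\Phi$ spans $i\ft_{\fk}^*$}.
Indeed, an element of $\ft_{\fk}$ killed by $\Phi$ acts trivially on $\fk^\perp\subset\fg$, and the kernel of the action of $\fk$ on $\fk^\perp$ is an ideal of $\fg$.

We write $x=(\lambda,\mu)$ for points of $\Lambda=\Lambda_G\oplus\Lambda_K$, and $y=(\xi,\nu)$ for points of $i\ft_{\fg}^*\oplus i\ft_{\fk}^*$.
Such a pair is (strictly) dominant if both entries are.
Put $\rho=(\rho_{\fg},\rho_{\fk})$.
Weyl's formula defines a virtual character $\chi_\lambda$ for every $\lambda\in\Lambda_G$.
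We extend $m=m_{G,K}$ to all of $\Lambda$ by letting $m(\lambda,\mu)$ be the coefficient of $e^\mu$ in
\[ \prod_{\beta\in\Delta_{\fk}^+}(1-e^{-\beta})\cdot\chi_\lambda|_{T_K}. \]
Then $m$ is anti-invariant under the action $x\mapsto s(x+\rho)-\rho$ of $\CW_{\fg}\times\CW_{\fk}$.
The set
\[ \widetilde C_{G,K}=\{(\xi,\nu)\in i\ft_{\fg}^*\oplus i\ft_{\fk}^*:\nu\in\pr(G\xi)\} \]
is closed, and stable under dilations and under $\CW_{\fg}\times\CW_{\fk}$.
Its dominant points form the \emph{branching cone} $C_{G,K}$.

The next result goes back to Heckman~\cite{Heck}, Guillemin--Sternberg~\cite{GS} and Mumford~\cite{Ness}.
The proof of (i) is the usual maximization argument, and that of (ii) is a law of large numbers (compare~\cite{FW}).
The assumption on ideals is not used.

\begin{proposition}\label{prop:cone}
\begin{enumerate}
\item[(i)] If $x\in\Lambda$ is dominant and $m(x)\neq0$, then $x\in C_{G,K}$.
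If $x\in\Lambda$ and $y\in\Lambda\setminus\widetilde C_{G,K}$, then $m(x+ky)=0$ for all large integers $k$.
\item[(ii)] A linear form which is $\leq0$ at every dominant $x\in\Lambda$ with $m(x)\neq0$ is $\leq0$ on $C_{G,K}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $(\cdot|\cdot)$ for the invariant Hermitian product on $V_\lambda^G$.

(i) Let $v\in V_\lambda^G$ be a highest weight vector for $K$ of weight $\mu$.
Choose $u=gv_\lambda$, $g\in G$, maximizing $|(u|v)|$.
The maximum is non-zero by irreducibility.
We claim that
\[ (Zu|v)=\la g\lambda,Z\ra\,(u|v)\qquad(Z\in\fg_{\C}). \]
This is clear on $\Ad(g)(\ft_{\fg,\C}\oplus\fn_{\fg}^+)$.
For $Z\in\Ad(g)\fn_{\fg}^-$ we have $Z^*u=0$, so differentiating along $Z-Z^*$ and $i(Z+Z^*)$ at the maximum gives $(Zu|v)=0$, as claimed.
On the other hand, $(Zu|v)=(u|Z^*v)=\la\mu,Z\ra(u|v)$ for $Z\in\ft_{\fk,\C}\oplus\fn_{\fk}^-$.
Thus $\pr(g\lambda)-\mu$ vanishes on this subalgebra.
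Being real on $i\fk$, it is zero.

If $m(x+ky)\neq0$, anti-invariance now gives $s(x+ky+\rho)-\rho\in C_{G,K}$ for some $s\in\CW_{\fg}\times\CW_{\fk}$.
So $y+(x+\rho-s^{-1}\rho)/k\in\widetilde C_{G,K}$, which is impossible for large $k$ when $y\notin\widetilde C_{G,K}$.

(ii) Let $(\xi,\nu)\in C_{G,K}$, with $\nu=\pr(g\xi)$.
For $k\to\infty$ take dominant weights $\lambda=k\xi+O(1)$.
Let $u=gv_\lambda$, and let $c_\mu$ be the squared norm of its component of $K$-type $\mu$, so that $\sum c_\mu=1$.
Choose an orthonormal basis $(Z_j)$ of $i\fg$ containing one of $i\fk$.
The numbers $\|Z_ju\|^2-(Z_ju|u)^2$ are non-negative.
They add up to $2(\lambda,\rho_{\fg})$, since the Casimir element acts by $(\lambda,\lambda+2\rho_{\fg})$.
Hence
\[ \sum c_\mu|\mu|^2\leq\sum c_\mu(\mu,\mu+2\rho_{\fk})=\sum_{Z_j\in i\fk}\|Z_ju\|^2\leq|\pr(g\lambda)|^2+2(\lambda,\rho_{\fg}). \]
As $\nu$ is dominant, its largest eigenvalue on $V_\mu^K$ is $(\mu,\nu)$, so $\sum c_\mu(\mu,\nu)\geq(\pr(g\lambda),\nu)$.
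Together these give
\[ \sum c_\mu|\mu-k\nu|^2\leq|\pr(g\lambda)-k\nu|^2+2(\lambda,\rho_{\fg})=O(k). \]
So $(\xi,\nu)$ is a limit of points $x/k$ with $x$ dominant and $m(x)\neq0$.
\end{proof}

\section{Partition functions and residues}\label{sec:partition}

In this section we show that a partition function is a sum of iterated residues on a region slightly larger than a tope.

\subsection{Topes, Orlik-Solomon bases, and residues}

Let $E=i\ft_{\fk}^*$ and $r=\dim E$, and order the list $\Psi=[\psi_1,\psi_2,\dots]$ arbitrarily.
Normalize volumes so that $\Lambda_K$ has covolume $1$, and let $\Gamma_K\subset E^*$ be the dual lattice.
Fix an integer $q\geq1$ such that $q\Lambda_K\subset\Z\sigma$ for every basis $\sigma$ of $E$ taken from $\Psi$.

\begin{definition}
A hyperplane of $E$ is \emph{admissible} if it is spanned by elements of $\Psi$.
A \emph{$\Psi$-tope} is a connected component of the complement of the admissible hyperplanes.

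A set of indices $J=\{j_1<\dots<j_s\}$ is \emph{unbroken} if, for each $l$, no $\psi_j$ with $j<j_l$ lies in the span of $\psi_{j_l},\dots,\psi_{j_s}$.
The vectors indexed by $J$ are then independent.
If $s=r$, they form an \emph{Orlik-Solomon basis}, which we identify with $J$.
For a $\Psi$-tope $\fa$, let $\OS(\Psi,\fa)$ be the set of Orlik-Solomon bases $\sigma$ with $\fa\subset\Cone(\sigma)$.
\end{definition}

An Orlik-Solomon basis $\sigma=\{j_1<\dots<j_r\}$ gives coordinates $z_l=\la\psi_{j_l},z\ra$ on $E_{\C}^*$, and the \emph{iterated residue}
\[ \Res_\sigma f=|\det\sigma|^{-1}\Res_{z_1=0}\cdots\Res_{z_r=0}f. \]
It is read off from the Laurent expansion of $f$ in the domain $1\gg|z_1|\gg\dots\gg|z_r|$.
The following diagonal property is due to Szenes~\cite{Sze}.

\begin{lemma}\label{lem:diagonal}
Let $f=f_0/\prod_{j\in J}\psi_j^{k_j}$ with $f_0$ holomorphic near $0$, and suppose $\Res_\sigma f\neq0$.
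Then $(\psi_j)_{j\in J}$ spans $E$.
If moreover $J$ is unbroken, then $J=\sigma$.
\end{lemma}

\begin{proof}
Let $F_l$ be the span of $\psi_{j_l},\dots,\psi_{j_r}$, and $F_{r+1}=0$.
For $\psi\in F_l\setminus F_{l+1}$, only $z_l$ occurs with negative exponent in the expansion of $1/\psi$.
So each $F_l\setminus F_{l+1}$ contains some $\psi_j$ with $j\in J$, and $J_l=\{j\in J:\psi_j\in F_l\}$ spans $F_l$.
If $J$ is unbroken, $\min J_l$ is therefore the first index of a vector of $\Psi$ in $F_l$.
As $\sigma$ is unbroken, that index is $j_l$.
Thus $\sigma\subset J$, and $|J|\leq r$ gives equality.
\end{proof}

A \emph{fraction} is a function $e^\eta$, $\eta\in\Lambda_K$, divided by a product of factors $1-e^{-n\psi_j}$ with integers $n\geq1$.
Let $\CR$ be the linear span of the fractions.
We compare two linear forms on $\CR$.
The first, $\CT(f)$, is the constant term of the expansion of $f$ by geometric series, that is, the mean value of $f$ on $Y+\ft_{\fk}$.
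The second is
\[ \Res_{\fa}(f)=\sum_{\gamma\in\Q\Gamma_K/\Gamma_K}\ \sum_{\sigma\in\OS(\Psi,\fa)}\Res_\sigma f(z+2i\pi\gamma). \]
By Lemma~\ref{lem:diagonal}, $\gamma$ contributes only if it is integral on a spanning set of the vectors $n\psi_j$ in the denominator.
So the sum is finite.
If all $n$ equal $1$, it may be restricted to $\gamma\in q^{-1}\Gamma_K/\Gamma_K$.

\subsection{Quasi-polynomials and zonotopes}

For a sublist $\Theta$ of $\Psi$, let $f_\Theta=\prod_{\theta\in\Theta}(1-e^{-\theta})^{-1}$, and put
\[ \CP_\Theta(\eta)=\CT(e^\eta f_\Theta),\qquad p_{\fa}^\Theta(\eta)=\Res_{\fa}(e^\eta f_\Theta),\qquad \Box(\Theta)=\sum_{\theta\in\Theta}[0,1]\theta. \]
Thus $\CP_\Theta$ is the partition function of $\Theta$.
The function $p_{\fa}^\Theta$ is a quasi-polynomial on $\Lambda_K$, as each residue is $e^{2i\pi\la\eta,\gamma\ra}$ times a polynomial in $\eta$.
It is zero if $\Theta$ does not span $E$.
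We will often use that a quasi-polynomial on $\Z$ which vanishes for large $k$ also vanishes at $k=0$.

The region in the next theorem is due to Dahmen--Micchelli~\cite{DM} and the residue formula to Szenes--Vergne~\cite{SV1}.
Partial fractions and difference equations are the standard tools here; see~\cite{DP}.

\begin{theorem}\label{thm:partition}
If $\eta\in\Lambda_K$ and $\eta+\Box(\Theta)$ meets the $\Psi$-tope $\fa$, then $\CP_\Theta(\eta)=p_{\fa}^\Theta(\eta)$.
\end{theorem}

\begin{proof}
We first treat points $\eta\in\fa$ far from the boundary.
Suppose that the set of indices in the denominator of a fraction is not unbroken.
Then some multiple $n\psi_j$, $n\geq1$, is an integral combination of vectors $n'\psi_{j'}$ from the denominator with $j'>j$.
So $1-e^{-n\psi_j}$ lies in the ideal of $\C[\Lambda_K]$ generated by the corresponding factors.
Multiply numerator and denominator by it and cancel.
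This gives a combination of fractions in which one factor has been replaced by a factor of smaller index.
The process terminates.
Passing to a common multiple $n$, we find that $f_\Theta$ is a finite linear combination of fractions
\[ f=\frac{e^{\eta}}{\prod_{j\in J}(1-e^{-n\psi_j})^{k_j}},\qquad J\text{ unbroken},\quad k_j\geq1. \]
It suffices to show that $\CT(f)=\Res_{\fa}(f)$ for such $f$ whenever $\eta\in\fa$.

If $J\notin\OS(\Psi,\fa)$, then $\fa$ misses $\Cone(J)$, so $\CT(f)=0$; and $\Res_{\fa}(f)=0$ by Lemma~\ref{lem:diagonal}.
Otherwise $\eta=\sum_{j\in J}c_jn\psi_j$ with all $c_j>0$.
By the same lemma only $\sigma=J$ contributes, and $\gamma$ runs over the $n^r|\det\sigma|$ characters of $\Lambda_K/n\Z\sigma$.
For these, $f(z+2i\pi\gamma)=e^{2i\pi\la\eta,\gamma\ra}f(z)$.
So both sides vanish unless all $c_j$ are integers, and in that case
\[ \Res_{\fa}(f)=\prod_{j\in J}\Res_{t=0}\frac{n\,e^{c_jnt}}{(1-e^{-nt})^{k_j}}=\prod_{j\in J}\binom{c_j+k_j-1}{k_j-1}=\CT(f). \]

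For general $\eta$ we use induction on $|\Theta|$.
If $\Theta$ does not span $E$, its span misses $\fa$, hence does not contain $\eta$, and both sides are zero.
Suppose that $\Theta$ spans $E$.
The difference $\delta_\Theta=\CP_\Theta-p_{\fa}^\Theta$ satisfies
\[ \delta_\Theta(\eta)-\delta_\Theta(\eta-\theta)=\delta_{\Theta\setminus\theta}(\eta). \]
Fix a point $\sum a_\theta\theta\in\fa$.
Choose generic $t_\theta\in(0,1)$ with $\eta+\sum t_\theta\theta\in\fa$, so that no two of the numbers $t_\theta+sa_\theta$ are integers for the same real $s$.
For $s\geq0$, the point $\eta+\sum(t_\theta+sa_\theta)\theta$ stays in $\fa$.
Round it to
\[ \eta(s)=\eta+\sum_{\theta\in\Theta}\lfloor t_\theta+sa_\theta\rfloor\,\theta. \]
At a time $s$ when $t_\theta+sa_\theta$ is an integer, the rounded point jumps between $\eta(s)$ and $\eta(s)-\theta$, and the unrounded point lies in $\eta(s)+\Box(\Theta\setminus\theta)$.
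By induction, $\delta_{\Theta\setminus\theta}(\eta(s))=0$.
So $\delta_\Theta(\eta(s))$ is constant.
It equals $\delta_\Theta(\eta)$ at $s=0$, and it vanishes for large $s$ by the first part.
\end{proof}

\begin{corollary}\label{cor:strip}
Let $\zeta\in\Lambda_K$ lie on exactly one admissible hyperplane $H$, and let $\fa^+,\fa^-$ be the two $\Psi$-topes with $\zeta$ in their closure.
If $\eta+\Box(\Phi)$ has points strictly on both sides of $H$, then $p^\Phi_{\fa^+}(\eta)=p^\Phi_{\fa^-}(\eta)$.
\end{corollary}

\begin{proof}
For large $k$, the set $\eta+k\zeta+\Box(\Phi)$ meets both topes.
So the quasi-polynomials $k\mapsto p^\Phi_{\fa^\pm}(\eta+k\zeta)$ agree for large $k$, hence at $k=0$.
\end{proof}

\section{The branching rule}\label{sec:branch}

\subsection{The piecewise quasi-polynomial formula}

For $w\in\CW_{\fg}$ and $X\in i\ft_{\fk}$, put
\[ h_{w,X}(\xi,\nu)=\la\overline{w\xi}-\nu,X\ra. \]
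Let $\CF$ be the set of hyperplanes $h_{w,X}=0$ with $X^\perp$ admissible.
A \emph{tope for $\CF$} is a connected component $\tau$ of their complement.
As $(\xi,\nu)$ runs over $\tau$, the point $\overline{w\xi}-\nu$ stays in a single $\Psi$-tope $\fa_w^\tau$.

Let $\Sigma$ be a set of simple roots of $G$.
It generates a root subsystem with positive roots $\Delta_{\fl}^+$ and Weyl group $\CW_{\fl}$; put $\Delta_{\fu}=\Delta_{\fg}^+\setminus\Delta_{\fl}^+$.
For a weight $\lambda\perp\Sigma$ and $[w]\in\CW_{\fg}/\CW_{\fl}$, consider the meromorphic function
\[ A_w=\frac{e^{w\lambda}}{\prod_{\alpha\in\Delta_{\fu}}(1-e^{-w\alpha})} \]
on $\ft_{\fg,\C}$.
Its denominator may vanish identically on $\ft_{\fk,\C}$.
Fix any $Y_1\in i\ft_{\fg}$ which is non-zero on those roots in $\CW_{\fg}\Delta_{\fu}$ that restrict to zero.
For generic $z\in\ft_{\fk,\C}$, set
\[ S^{\Sigma,w}_{\lambda,\mu}(z)=e^{-\la\mu,z\ra}\prod_{\beta\in\Delta_{\fk}^+}(1-e^{-\la\beta,z\ra})\cdot[t^0]\,A_w(z+tY_1), \]
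where $[t^0]$ is the constant term of the Laurent series at $t=0$.
This function lies in $\CR$, and its denominators involve only factors $1-e^{-\psi}$ with $\psi\in\Psi$.

\begin{definition}
Let $\tau$ be a tope for $\CF$ such that $\tau_\Sigma=\{(\xi,\nu)\in\tau:\xi\perp\Sigma\}$ is non-empty.
Then $\fa_w^\tau$ depends only on $w\CW_{\fl}$, and we put
\[ p_\tau^\Sigma(\lambda,\mu)=\sum_{[w]\in\CW_{\fg}/\CW_{\fl}}\ \sum_{\gamma\in\Gamma_K/q\Gamma_K}\ \sum_{\sigma\in\OS(\Psi,\fa_w^\tau)}\Res_\sigma S^{\Sigma,w}_{\lambda,\mu}\Bigl(z+\frac{2i\pi\gamma}q\Bigr). \]
In other words, $p_\tau^\Sigma(\lambda,\mu)=\sum_{[w]}\Res_{\fa_w^\tau}(S^{\Sigma,w}_{\lambda,\mu})$.
\end{definition}

\begin{theorem}[Baldoni--Vergne, {\cite[Theorem~4.16]{BV}}]\label{thm:main}
Let $\tau$ be a tope for $\CF$ with $\tau_\Sigma\neq\emptyset$.
Let $(\lambda,\mu)\in\overline\tau\cap\Lambda$ be dominant, with $\lambda\perp\Sigma$.
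\begin{enumerate}
\item[(i)] If $(\lambda,\mu)\notin C_{G,K}$, then $m_{G,K}(\lambda,\mu)=p_\tau^\Sigma(\lambda,\mu)=0$.
\item[(ii)] If $\tau$ meets $C_{G,K}$, then $m_{G,K}(\lambda,\mu)=p_\tau^\Sigma(\lambda,\mu)$, and every dominant point of $\overline\tau$ lies in $C_{G,K}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in~\cite{BV} assumes that $(\lambda,\mu)\in\overline{\tau_\Sigma}$ and, in (ii), that $\tau_\Sigma$ meets $C_{G,K}^\Sigma=C_{G,K}\cap\{\xi\perp\Sigma\}$.
These hypotheses imply ours.
It also assumes that $C^\Sigma_{G,K}$ is solid, which we do not need.
The product over $\Delta_{\fk}$ in the definition of $S^{\Sigma,w}_{\lambda,\mu}$ in~\cite[Section~4.2.2]{BV} is a misprint for the product over $\Delta_{\fk}^+$, as comparison with Section~4.2.1 there shows.
\end{remark}

\subsection{Comparison with Kostant's formula}

We first remove $\Sigma$ and $Y_1$ from the problem.
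The roots that restrict to zero form the root system $\Delta_0$ of the centralizer of $T_K$ in $G$.
Let $\Delta_0^+$, $\rho_0$ and $\CW_0$ be its positive roots, their half sum, and its Weyl group.
Put
\[ \eta_w(x)=\overline{w(\lambda+\rho_{\fg})-\rho_{\fg}}-\mu,\qquad
d_w(\lambda)=\frac{\epsilon(w)}{|\CW_0|}\prod_{\alpha\in\Delta_0^+}\frac{(w(\lambda+\rho_{\fg}),\alpha)}{(\rho_0,\alpha)}. \]
For any tope $\tau$ for $\CF$, define a quasi-polynomial on $\Lambda$ by
\begin{equation}\label{eq:ptau}
p_\tau(x)=\sum_{w\in\CW_{\fg}}d_w(\lambda)\,p^\Phi_{\fa_w^\tau}(\eta_w(x)).
\end{equation}

\begin{lemma}\label{lem:kostant}
For all $x\in\Lambda$,
\begin{equation}\label{eq:kostant}
m(x)=\sum_{w\in\CW_{\fg}}d_w(\lambda)\,\CP_\Phi(\eta_w(x)).
\end{equation}
If $\tau_\Sigma\neq\emptyset$ and $\lambda\perp\Sigma$, then $p_\tau^\Sigma(x)=p_\tau(x)$.
\end{lemma}

Equation~\eqref{eq:kostant} is Kostant's branching formula (see~\cite{Heck}).
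It does not require the assumption on ideals.

\begin{proof}
For $D\subset\CW_{\fg}$ with $\CW_0D=D$, let
\[ \chi^D=\sum_{w\in D}\frac{e^{w\lambda}}{\prod_{\alpha\in\Delta_{\fg}^+}(1-e^{-w\alpha})}
=\frac{\sum_{w\in D}\epsilon(w)e^{w(\lambda+\rho_{\fg})-\rho_{\fg}}}{\prod_{\alpha\in\Delta_{\fg}^+}(1-e^{-\alpha})}. \]
Apply Weyl's character and dimension formulas for $\Delta_0$ to each coset $\CW_0w$.
They show that $\chi^D$ is holomorphic at generic points of $\ft_{\fk,\C}$, and that there
\begin{equation}\label{eq:coset}
e^{-\mu}\prod_{\beta\in\Delta_{\fk}^+}(1-e^{-\beta})\,\chi^D=\sum_{w\in D}d_w(\lambda)\,e^{\eta_w(x)}f_\Phi.
\end{equation}
Taking $D=\CW_{\fg}$ and applying $\CT$ gives~\eqref{eq:kostant}.

Now let $\lambda\perp\Sigma$, and let $D$ be a double coset $\CW_0w\CW_{\fl}$.
The denominator identity $\sum_{s\in\CW_{\fl}}\prod_{\alpha\in\Delta_{\fl}^+}(1-e^{-s\alpha})^{-1}=1$ gives $\chi^D=\sum_{[w]\in D/\CW_{\fl}}A_w$.
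Since $\chi^D(z+tY_1)$ is holomorphic at $t=0$, the left side of~\eqref{eq:coset} is $\sum_{[w]\in D/\CW_{\fl}}S^{\Sigma,w}_{\lambda,\mu}$.
The $\Psi$-tope $\fa_w^\tau$ is the same for all $w\in D$.
Apply $\Res_{\fa_w^\tau}$ and sum over the double cosets.
\end{proof}

The term indexed by $w$ is controlled by the zonotope $B_w(x)=\eta_w(x)+\Box(\Phi)$.
Its center $\overline{w(\lambda+\rho_{\fg})}-(\mu+\rho_{\fk})$ is an interior point, because $\Phi$ spans $E$.
Write $t_+=\max(t,0)=\frac12(t+|t|)$, and put
\begin{equation}\label{eq:N}
N(w,X)=\sum_{\alpha\in\Delta_{\fg}^+}\la w\alpha,X\ra_+-\sum_{\beta\in\Delta_{\fk}^+}\la\beta,X\ra_+.
\end{equation}
Since $\sum_{\psi\in\Phi}|\la\psi,X\ra|=\sum_{\alpha\in\Delta_{\fg}^+}|\la w\alpha,X\ra|-\sum_{\beta\in\Delta_{\fk}^+}|\la\beta,X\ra|$, we have
\begin{equation}\label{eq:max}
\max_{B_w(x)}X=h_{w,X}(x+\rho)+\frac12\sum_{\psi\in\Phi}|\la\psi,X\ra|=h_{w,X}(x)+N(w,X).
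\end{equation}

\subsection{Crossing the walls}\label{subsec:walls}

Let $y_0=(\xi_0,\nu_0)\in\Lambda$ be strictly dominant and lie on exactly one hyperplane of $\CF$, with equation $h=h_{w_0,X}=0$.
Let $\tau^\pm$ be the two topes with $y_0$ in their closure, labeled so that $\pm h>0$ on $\tau^\pm$.
Let $K_X\subset G_X$ be the centralizers of $X$.
They are connected, and the Weyl group $\CW_X$ of $G_X$ is the stabilizer of $X$ in $\CW_{\fg}$.

A form $h_{w,X'}$ is proportional to $h$ only if $X'$ is proportional to $X$ and $w\in\CW_Xw_0$.
For $w\notin\CW_Xw_0$, the point $\overline{w\xi_0}-\nu_0$ therefore lies on no admissible hyperplane, and $\fa_w^{\tau^+}=\fa_w^{\tau^-}$.
For $w\in\CW_Xw_0$, we have $h_{w,X}=h$, the point lies on $H=X^\perp$ alone, and $\fa_w^{\tau^\pm}$ are the two $\Psi$-topes that have it in their closure.
So only the terms of~\eqref{eq:ptau} with $w\in\CW_Xw_0$ can change across the wall.
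We call $y_0$ \emph{effective} if
\[ \nu_0\in\pr(G_Xw_0\xi_0). \]
This depends neither on the sign of $X$ nor on the choice of $w_0$ in its coset.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:kostant} we may replace $p_\tau^\Sigma$ by $p_\tau$.
Let $x=(\lambda,\mu)$.

(i) We have $m(x)=0$ by Proposition~\ref{prop:cone}(i).
We show that $p_\tau$ is identically zero whenever $\overline\tau$ contains a dominant point outside $C_{G,K}$.
In that case $\tau\setminus\widetilde C_{G,K}$ is a non-empty open cone, so it contains some $y\in\Lambda$.
For any $x'\in\Lambda$ and large $k$, each $\eta_w(x'+ky)$ lies in $\fa_w^\tau$.
So $p_\tau(x'+ky)=m(x'+ky)=0$, by Theorem~\ref{thm:partition}, \eqref{eq:kostant} and Proposition~\ref{prop:cone}(i).
Hence $p_\tau(x')=0$.

(ii) The open set $\tau$ contains a dominant point, so we can choose a strictly dominant $y\in\tau$.
Choose also a strictly dominant $y_1=(\xi_1,\nu_1)$ so close to $x+\rho$ that
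\begin{equation}\label{eq:end}
\overline{w\xi_1}-\nu_1\in B_w(x)\qquad\text{for all }w\in\CW_{\fg}.
\end{equation}
Take both points rational and generic, so that $y_1$ lies in a tope $\tau_1$ and the segment $[y,y_1]$ crosses the hyperplanes of $\CF$ one at a time.
By~\eqref{eq:end}, $B_w(x)$ meets $\fa_w^{\tau_1}$.
So Theorem~\ref{thm:partition} and~\eqref{eq:kostant} give
\[ m(x)=p_{\tau_1}(x). \]

It remains to prove that $p_{\tau^+}(x)=p_{\tau^-}(x)$ at each crossing.
The crossing point is rational and strictly dominant.
Rescale it to a point $y_0\in\Lambda$, and use the notation above.
If $y_0$ is not effective, then $p_{\tau^+}=p_{\tau^-}$ by Lemma~\ref{lem:cancel} below.

Suppose that $y_0$ is effective.
Choose the sign of $X$ so that $h>0$ on $\tau$.
Then $h(x)\geq0$ and $h(y_1)<0$.
Let $w\in\CW_Xw_0$.
As $\tau$ meets $C_{G,K}$, the form $h$ is positive somewhere on $C_{G,K}$, so $N(w,X)>0$ by Lemma~\ref{lem:positive} below.
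By~\eqref{eq:max}, $X$ takes a positive value on $B_w(x)$.
By~\eqref{eq:end}, it also takes the negative value $h(y_1)$ there.
By Corollary~\ref{cor:strip}, the term indexed by $w$ has the same value at $x$ on both sides of the wall.
This proves $m(x)=p_\tau(x)$.

Finally, the case $x=0$ gives $p_\tau(0)=1$.
By the proof of (i), $\overline\tau$ has no dominant point outside $C_{G,K}$.
\end{proof}

\begin{lemma}\label{lem:cancel}
If $y_0$ is not effective, then $p_{\tau^+}=p_{\tau^-}$.
\end{lemma}

\begin{proof}
Let $M$, $M^+$, $M^-$ be the parts indexed by $\CW_Xw_0$ of the sums~\eqref{eq:kostant} and~\eqref{eq:ptau} for $m$, $p_{\tau^+}$, $p_{\tau^-}$.
We must show that $M^+=M^-$.
Call a function $F$ on $\Lambda$ \emph{null at $x$} if $F(x+ky_0)=0$ for all large $k$.
Put
\[ \nabla_\psi F(\lambda,\mu)=F(\lambda,\mu)-F(\lambda,\mu+\psi),\qquad \nabla=\prod_{\psi\in\Phi,\ \psi\notin H}\nabla_\psi. \]
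Applied to $M$ or $M^\pm$, the operator $\nabla$ replaces $\Phi$ by $\Phi\cap H$.
This list does not span $E$, so $\nabla M^\pm=0$.

The function $\nabla M$ is Kostant's sum for $K_X\subset G_X$, up to a sign and a translation.
To see this, let $\rho_X$ be the half sum of the positive roots of $G_X$, and let $\kappa$ be the sum of the positive roots of $G$ that are negative on $X$.
Then $\rho_{\fg}-\rho_X-\kappa=\frac12\sum_{\alpha\in\Delta_{\fg},\,\la\alpha,X\ra>0}\alpha$ is fixed by $\CW_X\supset\CW_0$.
So~\eqref{eq:kostant} for the pair $K_X\subset G_X$ reads
\[ \nabla M(\lambda,\mu)=\epsilon(w_0)\,m_{G_X,K_X}\bigl(w_0(\lambda+\rho_{\fg})-\rho_{\fg}+\kappa,\ \mu+\overline\kappa\bigr). \]
As $\pr$ commutes with $\ad X$, it restricts to the projection for this pair.
The hypothesis therefore says that $(w_0\xi_0,\nu_0)\notin\widetilde C_{G_X,K_X}$.
By Proposition~\ref{prop:cone}(i), $\nabla(M-M^+)=\nabla M$ is null at every point.

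If $h(x)$ is large, then $\la\eta_w(x),X\ra>0$ for $w\in\CW_Xw_0$, so $\eta_w(x+ky_0)\in\fa_w^{\tau^+}$ for large $k$.
By Theorem~\ref{thm:partition}, $M-M^+$ is null wherever $h$ is large.
The operators $\nabla_\psi$ preserve this property.
Suppose that $F$ has this property and that $\nabla_\psi F$ is null everywhere, with $\psi\notin H$.
For each $x\in\Lambda$ and $j\in\Z$, telescoping gives
\[ F(x+ky_0)=F(x+(0,j\psi)+ky_0)\qquad\text{for large }k. \]
Choosing $j$ so that $h(x+(0,j\psi))$ is large, we see that $F$ is null everywhere.

Removing the factors of $\nabla$ one at a time, we conclude that $M-M^+$ is null everywhere.
The same argument with $-h$ applies to $M-M^-$.
So the quasi-polynomial $M^+-M^-$ is null everywhere, and hence zero.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $(\xi_0,\nu_0)$ be strictly dominant, with $\nu_0\in\pr(G_Xw\xi_0)$.
If $N(w,X)\leq0$, then $h_{w,X}\leq0$ on $C_{G,K}$.
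\end{lemma}

\begin{proof}
Write $\nu_0=\pr(g\xi_0)$, where $g$ is an element of $G_X$ times a representative of $w$.
Put $\fn=\Ad(g)\fn_{\fg}^+$.
Consider the Hermitian form $Z\mapsto\la g\xi_0,[Z,Z^*]\ra$ on $\fg_{\C}$.
It is positive definite on $\fn$, because $\xi_0$ is strictly dominant.
On $\fk_{\C}$ it equals $\la\nu_0,[Z,Z^*]\ra$, so it is negative definite on $\fn_{\fk}^-$.
Hence $\fn_{\fk}^-\cap\fn=0$.
Both subspaces are stable under $\ad X$, so there is an $\ad X$-stable decomposition
\[ \fg_{\C}=\fn_{\fk}^-\oplus\fq\oplus\fn. \]
Apart from zeros, the eigenvalues of $\ad X$ on $\fg_{\C}/\fn$ are the numbers $-\la w\alpha,X\ra$, $\alpha\in\Delta_{\fg}^+$.
Those on $\fn_{\fk}^-$ are the numbers $-\la\beta,X\ra$, $\beta\in\Delta_{\fk}^+$.
So the negative eigenvalues on $\fq$ add up to $-N(w,X)$.
Since $N(w,X)\leq0$, there are none.

Let $\lambda$ be any dominant weight.
The vector $u=gv_\lambda$ generates $V_\lambda^G$, is killed by $\fn$, and satisfies $Xu=\la w\lambda,X\ra u$.
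By the Poincar\'e--Birkhoff--Witt theorem, $V_\lambda^G/\fn_{\fk}^-V_\lambda^G$ is spanned by the images of the vectors $Z_1\cdots Z_su$ with $Z_1,\dots,Z_s\in\fq$.
So every eigenvalue of $X$ on this quotient is at least $\la w\lambda,X\ra$.
The $T_K$-weights of the quotient are the dominant $\mu$ with $m(\lambda,\mu)\neq0$.
Thus $h_{w,X}(\lambda,\mu)\leq0$ for all such pairs, and Proposition~\ref{prop:cone}(ii) applies.
\end{proof}

\section{Examples}\label{sec:examples}

We give one example for each of the two mechanisms in the proof.

\subsection{$SU(4)\subset SU(4)\times SU(4)$}

Take $X=\frac12\diag(1,-1,-1,1)$, and choose $w$ so that
\[ h_{w,X}((\xi,\xi'),\nu)=\xi_2+\xi_3+\xi'_3+\xi'_4-\nu_1-\nu_4. \]
Here $N(w,X)=2+0-2=0$, so Corollary~\ref{cor:strip} does not apply to the individual terms at points of this hyperplane.
Yet the hyperplane cuts through $C_{G,K}$.
Indeed, at $((\xi,0),\xi)\in C_{G,K}$ the form equals $4$ for $\xi=(1,1,1,-3)$ and $-4$ for $\xi=(3,-1,-1,-1)$.
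By Lemma~\ref{lem:positive}, no crossing point on it is effective.
By Lemma~\ref{lem:cancel}, the changes in the individual terms cancel.

\subsection{$\C^6\otimes\C^3\otimes\C^2$}

Take $G=U(6)$, $K=SU(3)\times SU(2)$ and $X=(0,\frac12\diag(1,-1))$, and choose $w$ with $w^{-1}X$ dominant.
For Young diagrams $\lambda,\mu,\nu$ of equal size with at most $6,3,2$ rows,
\[ h=h_{w,X}=\lambda_1+\lambda_2+\lambda_3-\nu_1,\qquad N(w,X)=9-1=8,\qquad N(w,-X)=0. \]
By~\eqref{eq:max}, the values of $X$ on $B_w(x)$ fill the interval $[h(x),h(x)+8]$.
So at each crossing point $y_0$ of this hyperplane, Corollary~\ref{cor:strip} gives $p_{\tau^+}=p_{\tau^-}$ wherever $h\in\{-1,\dots,-7\}$.
The inequality $h\geq0$ holds on $C_{G,K}$; it defines the facet $F_I$ of~\cite[Section~5.1.3]{BV}.
Hence $p_{\tau^-}=0$, and $p_{\tau^+}$ vanishes on seven parallel hyperplanes.
This matches the factor $(h+1)(h+2)\cdots(h+7)$ found there by computer.

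\begin{thebibliography}{99}

\bibitem{BV} V.~Baldoni and M.~Vergne, with an appendix by M.~Walter, \emph{Computation of dilated Kronecker coefficients}, arXiv:1601.04325.

\bibitem{BK} P.~Belkale and S.~Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. \textbf{166} (2006), 185--228.

\bibitem{BS} A.~Berenstein and R.~Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. \textbf{13} (2000), 433--466.

\bibitem{DM} W.~Dahmen and C.~A. Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. \textbf{308} (1988), 509--532.

\bibitem{DP} C.~De~Concini and C.~Procesi, \emph{Topics in hyperplane arrangements, polytopes and box-splines}, Universitext, Springer, 2011.

\bibitem{DV} M.~Duflo and M.~Vergne, \emph{Kirillov's formula and Guillemin--Sternberg conjecture}, arXiv:1110.0987.

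\bibitem{FW} C.~Franks and M.~Walter, \emph{Minimal length in an orbit closure as a semiclassical limit}, arXiv:2004.14872.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982), 515--538.

\bibitem{Heck} G.~J. Heckman, \emph{Projections of orbits and asymptotic behavior of multiplicities for compact connected Lie groups}, Invent. Math. \textbf{67} (1982), 333--356.

\bibitem{Loi} Y.~Loizides, \emph{Quasi-polynomials and the singular $[Q,R]=0$ theorem}, SIGMA \textbf{15} (2019), 090.

\bibitem{MS} E.~Meinrenken and R.~Sjamaar, \emph{Singular reduction and quantization}, Topology \textbf{38} (1999), 699--762.

\bibitem{Mul} K.~D. Mulmuley, \emph{Geometric complexity theory VI: the flip via saturated and positive integer programming in representation theory and algebraic geometry}, arXiv:0704.0229.

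\bibitem{Ness} L.~Ness, with an appendix by D.~Mumford, \emph{A stratification of the null cone via the moment map}, Amer. J. Math. \textbf{106} (1984), 1281--1329.

\bibitem{Par1} P.-E. Paradan, \emph{Localization of the Riemann--Roch character}, J. Funct. Anal. \textbf{187} (2001), 442--509.

\bibitem{Par2} P.-E. Paradan, \emph{Jump formulas in Hamiltonian geometry}, arXiv:math/0411306.

\bibitem{Ras} E.~Rassart, \emph{A polynomiality property for Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A \textbf{107} (2004), 161--179.

\bibitem{RR} N.~Ressayre and E.~Richmond, \emph{Branching Schubert calculus and the Belkale--Kumar product on cohomology}, arXiv:0909.0865.

\bibitem{Sze} A.~Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, Internat. Math. Res. Notices (1998), no.~18, 937--956.

\bibitem{SV1} A.~Szenes and M.~Vergne, \emph{Residue formulae for vector partitions and Euler--MacLaurin sums}, Adv. in Appl. Math. \textbf{30} (2003), 295--342.

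\bibitem{SV2} A.~Szenes and M.~Vergne, \emph{$[Q,R]=0$ and Kostant partition functions}, arXiv:1006.4149.

\bibitem{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\bibitem{Tha} W.~Thawinrak, \emph{A short proof for the polynomiality of the stretched Littlewood--Richardson coefficients}, arXiv:2211.06810.

\end{thebibliography}

\end{document}
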